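\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=2.5cm,right=2.5cm,includefoot]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{topsep=2pt,itemsep=0pt,parsep=0pt,label=\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\mm}{\preccurlyeq}
\newcommand{\bl}{\bullet}
\newcommand{\wh}{\circ}

\title{On infinite anti-chains of bipartite matching minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgraph $F$ of a graph $G$ is \emph{conformal} if $G-V(F)$ has a perfect matching.
The \emph{matching minors} of $G$ arise from its conformal subgraphs by repeatedly contracting both edges at a vertex of degree two.
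For bipartite graphs, much of the theory of graph minors has been carried over to this relation, with \emph{braces} serving as the building blocks.

We show that the Graph Minor Theorem does not carry over: there is an infinite anti-chain of planar, cubic braces of bounded pathwidth.
This answers a question of Giannopoulou, Kreutzer, and Wiederrecht [JCTB, 2024] on anti-chains of strongly 2-connected digraphs.
We also determine exactly where the failure begins.
For every $k\geq 1$, the $k$-extendable, bipartite graphs of treewidth at most $t$ are well-quasi-ordered by matching minors if and only if $t\leq 2k$.
Furthermore, while three obstructions characterise the planar braces, no finite list of obstructions exists for any other orientable surface.

Our anti-chains rest on a parity argument that Gorsky and Kuske use to study cycle-conformal braces.
We turn it into a gadget that a conformal subgraph can only traverse in full by branching.
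\end{abstract}

\section{Introduction}\label{sec:intro}
By the Graph Minor Theorem of Robertson and Seymour~\cite{RS04}, every minor-closed class of graphs is described by finitely many excluded minors.
Since minors ignore perfect matchings, structural matching theory works with a more restrictive relation.
A subgraph $F$ of a graph $G$ is \emph{conformal} if $G-V(F)$ has a perfect matching.
To \emph{bicontract} a vertex of degree two is to contract both of its edges and remove any loops and parallel edges.
For graphs $G$ and $H$ with perfect matchings, $H$ is a \emph{matching minor} of $G$, written $H\mm G$, if a copy of $H$ can be obtained from a conformal subgraph of $G$ by bicontractions.

On bipartite graphs, the theory of this relation has so far run parallel to that of ordinary minors.
Little showed that $K_{3,3}$ is the only obstruction to being Pfaffian~\cite{Lit75}, and the structure of the graphs excluding it was found by Robertson, Seymour, and Thomas~\cite{RST99} and by McCuaig~\cite{McC04}.
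There are now also a grid theorem~\cite{HRW19}, structure theorems for excluding planar and single-crossing graphs~\cite{GKW24,GTW23}, and a flat wall theorem~\cite{GW24}.
The role of connectivity is played by extendability.
A connected graph with a perfect matching and at least $2k+2$ vertices is \emph{$k$-extendable} if each matching of size $k$ lies in a perfect matching.
The \emph{braces} are $C_4$ and the 2-extendable, bipartite graphs.

It is natural to ask whether the Graph Minor Theorem itself has a counterpart here.
A class is \emph{well-quasi-ordered} by $\mm$ if each infinite sequence of its members contains a graph that is a matching minor of a later one.
Equivalently, the class contains no infinite \emph{anti-chain}, that is, no infinite set of pairwise incomparable graphs.
For non-bipartite graphs, such an anti-chain was found by Norine and Thomas~\cite{NT08}.
Infinite anti-chains also exist for butterfly minors of digraphs, which are close relatives of bipartite matching minors.
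However, the best known of these disappears when translated into matching theory.
Every digraph corresponds to a bipartite graph with a perfect matching, called its \emph{split}, and the infinitely many bidirected odd cycles of Seymour and Thomassen~\cite{ST87} all express the single obstruction $K_{3,3}$.

Giannopoulou, Kreutzer, and Wiederrecht~\cite{GKW24} made this phenomenon into a definition.
Given a digraph $D$, consider the digraphs whose split has the split of $D$ as a matching minor.
The butterfly-minor-minimal ones among them form the \emph{fundamental anti-chain} based on $D$.
Strongly 2-connected digraphs correspond to braces, so the last question in their paper is a digraph version of the well-quasi-ordering problem for braces.

\begin{question}[{\cite[Question 7.4]{GKW24}}]\label{q:gkw}
Does there exist an infinite family of strongly 2-connected digraphs that cannot be covered by finitely many fundamental anti-chains?
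\end{question}

\paragraph{Our results.}
We show that well-quasi-ordering fails even under severe restrictions.

\begin{theorem}\label{thm:main}
There exists an infinite anti-chain for the matching minor relation that consists of planar, cubic braces of bounded pathwidth.
\end{theorem}

The same graphs answer Question~\ref{q:gkw} affirmatively.

\begin{theorem}\label{thm:digraphs}
There exists an infinite butterfly minor anti-chain $\mathcal F$ of planar, strongly 2-connected digraphs such that
\begin{enumerate}
\item every fundamental anti-chain contains only finitely many members of $\mathcal F$, and
\item for distinct $D,D'\in\mathcal F$, no butterfly minor of $D'$ lies in the fundamental anti-chain based on $D$.
\end{enumerate}
\end{theorem}

The first item says that $\mathcal F$ is not contained in finitely many fundamental anti-chains.
The second says that excluding the fundamental anti-chains based on finitely many members of $\mathcal F$ does not exclude any of the others.

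The idea behind these results comes from the work of Gorsky and Kuske on \emph{cycle-conformal} graphs, in which all even cycles are conformal~\cite{GK26}.
They observe that three internally disjoint paths between two vertices of the same colour cover an odd number of vertices, so that part of the remainder cannot be matched.
They use this to find a non-conformal cycle.
We use it to prevent a graph from being shortened.
Deleting two vertices of the same colour from a cubic, bipartite graph leaves a piece that three disjoint paths may well cross, but never conformally.
A matching minor that needs all three paths must therefore branch inside the piece, and a small graph cannot branch in each of many such pieces.

Infinite sets of obstructions also occur for natural classes.
Every non-planar brace contains $K_{3,3}$, the Heawood graph, or a graph called the Rotunda as a matching minor~\cite{RST99}.
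For ordinary minors, Kuratowski's theorem has a finite analogue on every surface~\cite{RS90b}.
For braces, the sphere is the only orientable surface with such a list.

\begin{theorem}\label{thm:surfaces}
Let $g\geq 1$ and let $\mathcal O$ be a finite set of graphs with perfect matchings, each of orientable genus greater than $g$.
Then there is a cubic brace of orientable genus $g+1$ that has no member of $\mathcal O$ as a matching minor.
\end{theorem}

One might hope that higher extendability restores well-quasi-ordering.
Our last main result determines precisely how far this is true.

\begin{theorem}\label{thm:threshold}
Let $k$ and $t$ be positive integers.
The $k$-extendable, bipartite graphs of treewidth at most $t$ are well-quasi-ordered by matching minors if and only if $t\leq 2k$.
\end{theorem}

In particular, the braces of treewidth at most four are well-quasi-ordered and those of treewidth five are not.
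For the positive direction we prove more, as only the adhesion of the decomposition has to be small in terms of $k$.

\begin{theorem}\label{thm:wqo}
Let $k$ and $w$ be positive integers.
The $k$-extendable, bipartite graphs that have a tree-decomposition of width at most $w$ and adhesion at most $2k$ are well-quasi-ordered by matching minors.
\end{theorem}

\paragraph{Related work.}
To our knowledge, no infinite anti-chain of bipartite graphs under matching minors has appeared before.
Bisubdivisions of $K_{2,3}$ were used as obstructions to cycle-conformality in planar graphs prior to~\cite{GK26}, and we refer to~\cite{DPDK25} for this history.
Kothari, Lee, Lucchesi, and Nunes da Silva~\cite{KLLS26} show how to pass between finite lists of cubic obstructions for two relations closely related to matching minors.
Well-quasi-ordering of Eulerian digraphs of bounded carving width is studied by Cavallaro, Kawarabayashi, and Kreutzer~\cite{CKK26}.
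Our proof of Theorem~\ref{thm:wqo} follows the pattern set by Robertson and Seymour for graphs of bounded treewidth~\cite{RS90a} (see also~\cite{Tho90,GGW02}), which combines a tree theorem with linkages between nested separations.
What we add is a conformal version of these linkages.

\paragraph{A note on terminology.}
Matching minors should not be confused with the \emph{bipartite minors} of Chudnovsky, Kalai, Nevo, Novik, and Seymour~\cite{CKNNS16}.
That relation does not involve matchings, and Biedl and Vitorino recently showed that it is not a well-quasi-order~\cite{BV26}.
Containment of a conformal bisubdivision, known as the \emph{conformal minor} relation, is more restrictive than $\mm$.
Thus our anti-chains are also anti-chains for conformal minors.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} collects definitions and known results.
In Section~\ref{sec:planar} we introduce the parity gadget and prove Theorems~\ref{thm:main} and~\ref{thm:digraphs}.
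A twisted version of the construction gives Theorem~\ref{thm:surfaces} in Section~\ref{sec:surfaces}.
Theorems~\ref{thm:threshold} and~\ref{thm:wqo} are proved in Section~\ref{sec:treewidth}, and Section~\ref{sec:conclusion} discusses consequences and open questions.

\section{Preliminaries}\label{sec:prelim}
All graphs are finite and simple, and undefined notation follows~\cite{Die10}.
Each bipartite graph comes with a fixed proper colouring in \emph{black} and \emph{white}.
For a set $X$ of vertices, $X^\bl$ and $X^\wh$ denote its black and white vertices, and $\sigma(X)=|X^\bl|-|X^\wh|$ is its \emph{surplus}.
The \emph{cut} $\partial(X)$ is the set of edges with exactly one end in $X$.

\paragraph{Separations and decompositions.}
A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between its \emph{strict sides} $A\setminus B$ and $B\setminus A$.
Its \emph{order} is $|A\cap B|$.
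Let $(T,\beta)$ be a tree-decomposition.
Each edge $xy$ of $T$ induces a separation, whose sides are the unions of the bags in the two components of $T-xy$.
These sides meet in the \emph{adhesion set} $\beta(x)\cap\beta(y)$, and the \emph{adhesion} of $(T,\beta)$ is the largest size of such a set.
We use that pathwidth does not increase under taking minors and is unbounded on trees of maximum degree three.

A rooted tree is \emph{ordered} if the children of each node are linearly ordered.
Every node counts as a descendant of itself.

\begin{proposition}[Kruskal~\cite{Kru60}]\label{prop:kruskal}
Consider an infinite sequence of finite, ordered, rooted trees whose nodes carry labels from a finite set, where the label of a node determines its number of children.
Then there are a tree $T$ in the sequence, a later tree $T'$, and a label-preserving map $\varphi\colon V(T)\to V(T')$ such that, whenever $y$ is the $i$th child of $x$, the node $\varphi(y)$ is a descendant of the $i$th child of $\varphi(x)$.
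\end{proposition}

\paragraph{Graphs on surfaces.}
The \emph{face-width} of a graph embedded in the projective plane is the least number of points in which a non-contractible, simple, closed curve meets the graph.

\begin{proposition}[Fiedler, Huneke, Richter, and Robertson~\cite{FHRR95}]\label{prop:fhrr}
Let $G$ be a connected graph embedded in the projective plane with face-width $\rho$.
If $\rho\neq2$, then the orientable genus of $G$ is $\lfloor\rho/2\rfloor$.
If $\rho=2$, then it is at most one.
\end{proposition}

\paragraph{Matching theory.}
We mostly use extendability in the following form.

\begin{proposition}[Plummer~\cite{Plu86}]\label{prop:plummer}
Let $k\geq1$ and let $G$ be a connected, bipartite graph with $n\geq k+1$ vertices of each colour.
Then $G$ is $k$-extendable if and only if $|N(X)|\geq\min\{|X|+k,n\}$ for every non-empty subset $X$ of a colour class.
\end{proposition}

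A cut is \emph{tight} if it contains exactly one edge of each perfect matching.
A 1-extendable, bipartite graph is a brace if and only if each tight cut has a side consisting of a single vertex~\cite{Lov87,Plu86}.
The edges of a cubic, bipartite graph can be partitioned into three perfect matchings.
Hence such a graph is 1-extendable if it is connected, and its tight cuts have exactly three edges.

The relation $\mm$ is transitive, and we need a standard description of it in terms of models (compare~\cite{NT07,GKW24}).
To \emph{expand} a vertex $w$ is to replace it by a path $uvu'$ and distribute the edges at $w$ among $u$ and $u'$, giving at least one to each.
Bicontracting $v$ reverses this.
A \emph{model} of $H$ in $G$ is a conformal subgraph of $G$ that arises from a copy of $H$ by expansions.
A vertex of a graph $F$ is \emph{special} if its degree in $F$ is not two.

\begin{lemma}[folklore]\label{lem:model}
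Let $G$ be bipartite and let $H\mm G$.
Then $G$ contains a model of $H$, and every such model $F$ has the following properties.
\begin{enumerate}
\item $H$ is a minor of $F$, and the cycle spaces of $F$ and $H$ have the same dimension.
\item $F$ has at most $2|E(H)|$ special vertices and maximum degree at most that of $H$.
\item If $H$ is cubic, then $F$ is a subdivision of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $G_2$ arises from $G_1$ by bicontracting a vertex $v$ with neighbours $u,u'$ into a vertex $w$.
Let $F$ be a model of $H$ in $G_2$ and let $M$ be a perfect matching of $G_2-V(F)$.
Lift each edge of $F\cup M$ at $w$ to one edge of $G_1$ at $u$ or $u'$.
If all lifted edges end in the same vertex, say $u$, we let $u$ replace $w$ and add $vu'$ to $M$.
Otherwise $w\in V(F)$, and adding the path $uvu'$ expands $w$.
In both cases we obtain a model in $G_1$.
By induction, $G$ contains a model of $H$.

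An expansion preserves the number of components and the values of $|E|-|V|$ and $\sum_x|\deg(x)-2|$, and it does not increase the maximum degree.
As $H$ has no isolated vertices, this sum is at most $2|E(H)|$.
Finally, expanding a vertex of degree at most three amounts to subdividing an edge twice.
\end{proof}

\paragraph{Digraphs.}
Let $M$ be a perfect matching of a bipartite graph $G$.
Directing all other edges from black to white and contracting the edges of $M$ gives a digraph $\mathcal D(G,M)$, whose \emph{split} is $G$.
Every digraph without loops and parallel arcs arises in this way.
A \emph{butterfly minor} is obtained by deleting vertices and arcs and by contracting arcs that are the only arc leaving their tail or the only arc entering their head.
We need the following two facts, for which we refer to~\cite{McC00,RST99,GKW24}.

\begin{proposition}\label{prop:digraphs}
A bipartite graph $G$ with a perfect matching $M$ is $k$-extendable if and only if $\mathcal D(G,M)$ is strongly $k$-connected.
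If $D$ is a butterfly minor of $D'$, then the split of $D$ is a matching minor of the split of $D'$.
\end{proposition}

\section{Planar, cubic braces}\label{sec:planar}
We begin with the gadget on which all of our anti-chains are based.
A set $X$ of vertices in a bipartite graph $G$ is a \emph{lock} if
\begin{enumerate}
\item all vertices of $X$ have degree three in $G$,
\item $\partial(X)$ is non-empty, and
\item all vertices of $X$ that are incident with an edge of $\partial(X)$ have the same colour.
\end{enumerate}
The locks we use are the cube and $K_{3,3}$, each with two vertices of the same colour deleted.
Three disjoint paths across such a lock correspond to the bisubdivision of $K_{2,3}$ in~\cite[Section~3]{GK26}.
The next lemma expresses its parity as a count of surpluses.

\begin{lemma}\label{lem:lock}
Let $X$ be a lock in a bipartite graph $G$ and let $F\subseteq G$ be conformal.
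If $F$ contains all edges of $\partial(X)$, then $X$ contains a special vertex of $F$.
\end{lemma}
\begin{proof}
Say the edges of $\partial(X)$ have black ends in $X$.
Counting the edges of $G[X]$ from both colour classes gives $3|X^\bl|-|\partial(X)|=3|X^\wh|$, so $|\partial(X)|=3\sigma(X)$.

Let $Y=X\cap V(F)$ and suppose that all vertices of $Y$ have degree two in $F$.
The same count for the edges of $F[Y]$ gives $|\partial(X)|=2\sigma(Y)$.
A perfect matching of $G-V(F)$ contains no edge of $\partial(X)$, so it matches $X\setminus Y$ to itself.
Thus $\sigma(X)=\sigma(Y)$.
This forces $|\partial(X)|=0$, a contradiction.
\end{proof}

We describe the next construction in the generality needed for Section~\ref{sec:surfaces}.
Let $r\geq3$ and $m\geq4$.
Draw $r$ horizontal segments, called \emph{rails}, from the left to the right side of a rectangle, and number them from top to bottom.
A \emph{bead} on the rails $i,i+1,i+2$ consists of a vertex $a$ on rail $i$, three consecutive vertices $c,y,d$ on rail $i+1$, a vertex $b$ on rail $i+2$, and a \emph{centre} $z$ between the rails $i+1$ and $i+2$.
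We add the edges $ay$, $bz$, $cz$, and $dz$ (see Figure~\ref{fig:beads}).

A \emph{round} consists of two beads on the rails $1,2,3$, followed by two beads on the rails $2,3,4$, and so on, ending with two beads on the rails $r-2,r-1,r$.
Place $m$ rounds from left to right, giving each bead a vertical strip of its own.
Then identify the left and right sides of the rectangle and join consecutive vertices on the rails by edges.
The straight identification gives a graph $N_{r,m}$ drawn in an annulus.
The twisted identification, in which rail $i$ continues as rail $r+1-i$, gives a graph $W_{r,m}$ drawn in a M\"obius band.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,v/.style={draw,circle,inner sep=0pt,minimum size=7pt}]
\foreach \h in {2,1,-0.8} {
  \draw[very thick] (-1.5,\h) -- (10.5,\h);
  \draw[very thick,dotted] (-2.1,\h) -- (-1.5,\h);
  \draw[very thick,dotted] (10.5,\h) -- (11.1,\h);
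}
\foreach \x/\p/\q in {0/white/black,3/black/white,6/white/black,9/black/white} {
  \draw[very thick] (\x,2) -- (\x,1);
  \draw[very thick] (\x-0.9,1) -- (\x,0.1) -- (\x+0.9,1);
  \draw[very thick] (\x,0.1) -- (\x,-0.8);
  \node[v,fill=\p] at (\x,2) {};
  \node[v,fill=\p] at (\x-0.9,1) {};
  \node[v,fill=\p] at (\x+0.9,1) {};
  \node[v,fill=\p] at (\x,-0.8) {};
  \node[v,fill=\q] at (\x,1) {};
  \node[v,fill=\q] at (\x,0.1) {};
}
\node at (0,2.35) {$a$};
\node at (-0.9,1.35) {$c$};
\node at (0.28,1.3) {$y$};
\node at (0.9,1.38) {$d$};
\node at (0.35,-0.05) {$z$};
\node at (0,-1.2) {$b$};
\end{tikzpicture}
\caption{Four consecutive beads on three rails. The rails cross each bead disjointly, but deleting them isolates the centre $z$.}
\label{fig:beads}
\end{figure}

\begin{lemma}\label{lem:brace}
The graphs $N_{r,m}$ and $W_{r,m}$ are cubic braces in which every bead is a lock.
\end{lemma}
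\begin{proof}
Let $G$ be one of these graphs.
It is cubic and connected by construction.
In the first bead of each pair, colour $a,b,c,d$ white and $y,z$ black, and do the opposite in the second.
On each of its three rails, a pair of beads then contributes an alternating sequence that starts white and ends black.
Hence the colouring is proper.
Edges leave a bead only at $a,b,c,d$, so each bead is a lock.

It remains to show that each cut $\partial(Y)$ with at most three edges has a side with at most one vertex.
The $m\geq4$ rounds induce disjoint, connected subgraphs.
Thus some round $U$ contains no edge of $\partial(Y)$, and we may assume that $U$ is disjoint from $Y$.
Following the rails from $U$ once around and back to $U$ gives $r$ internally disjoint paths with ends in $U$.
They cover all vertices outside $U$ except the centres.
Any of these paths that meets $Y$ contains two edges of $\partial(Y)$.
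So there is one of them, say $P$, such that $Y$ consists of internal vertices of $P$ and centres.

Suppose that $G[Y]$ contains a cycle.
Each bead outside $U$ has $a$, $\{c,y,d\}$, and $b$ on three different paths.
Hence this cycle is the 4-cycle $cydz$ of a bead with $c,y,d\in V(P)$ and $a,b\notin Y$.
Then $\partial(Y)$ contains $ay$, $bz$, and two edges of $P$, which is too many.
Therefore $G[Y]$ is a forest.
If $Y$ is non-empty, this gives $3\geq|\partial(Y)|\geq3|Y|-2(|Y|-1)$, and thus $|Y|=1$.
\end{proof}

We call $N_n:=N_{3,n}$ the \emph{$n$th necklace}.
It is a planar graph with $2n$ beads and $12n$ vertices, and its rails form three disjoint cycles.
Deleting the vertices $a,b,c$ of one bead leaves a linear chain of beads, so the necklaces have bounded pathwidth.
Note that $N_{n+1}$ contains a bisubdivision of $N_n$, obtained by deleting the centres and the edges $ay$ in one round.
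It is only conformality that keeps the necklaces apart.

\begin{lemma}\label{lem:smallcuts}
Every cut of $N_n$ with at most five edges has a side with at most $30$ vertices.
\end{lemma}
\begin{proof}
Let $|\partial(Y)|\leq5$.
A cut meets each cycle in an even number of edges, so one of the three rail cycles contains no edge of $\partial(Y)$.
We may assume that this cycle is disjoint from $Y$.
Every bead induces a connected subgraph that meets this cycle.
Hence each bead that meets $Y$ contains an edge of $\partial(Y)$, and there are at most five such beads.
\end{proof}

\begin{theorem}\label{thm:necklace}
If $n\geq6$ and $m>6n$, then $N_n$ is not a matching minor of $N_m$.
\end{theorem}
\begin{proof}
Suppose otherwise.
By Lemma~\ref{lem:model}, $N_m$ has a conformal subgraph $F$ that is a subdivision of $N_n$.
We identify the $12n$ special vertices of $F$ with the vertices of $N_n$.
As $N_m$ has $2m>12n$ beads, one of them contains no special vertex.
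By Lemma~\ref{lem:lock}, $F$ misses an edge between two consecutive beads.
Number the beads $X_1,\dots,X_{2m}$ in cyclic order such that the missing edge joins $X_{2m}$ and $X_1$.

Let $Y_j$ be the set of special vertices in $X_1\cup\dots\cup X_j$.
At most five edges of $F$ leave $X_1\cup\dots\cup X_j$, namely at most three towards $X_{j+1}$ and at most two towards $X_{2m}$.
Each edge of $N_n$ that leaves $Y_j$ is represented by a path in $F$ using one of them, and these paths are edge-disjoint.
So $Y_j$ defines a cut of $N_n$ with at most five edges.

Choose $j$ minimal with $|Y_j|>30$.
Then $|Y_j|\leq36$, so the other side of the cut has at least $12n-36>30$ vertices.
This contradicts Lemma~\ref{lem:smallcuts}.
\end{proof}

A matching minor of a graph never has more vertices than the graph.
Thus the necklaces $N_{7^j}$ with $j\geq1$ form an anti-chain, and Theorem~\ref{thm:main} follows.
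To pass to digraphs, we only have to choose a suitable perfect matching.

\begin{proof}[Proof of Theorem~\ref{thm:digraphs}]
Let $M_n$ consist of the edges $ay$ and $bz$ of all beads of $N_n$, together with the edges of the middle rail that join different beads.
This is a perfect matching.
The 2-factor $N_n-M_n$ contains the 4-cycle $cydz$ of each of the $2n$ beads.
The digraph $D_n=\mathcal D(N_n,M_n)$ is planar, and it is strongly 2-connected by Proposition~\ref{prop:digraphs}.
Let $\mathcal F=\{D_{7^j}\mid j\geq1\}$.
By Proposition~\ref{prop:digraphs} and Theorem~\ref{thm:necklace}, this is an anti-chain for butterfly minors.

For the first item, suppose that $D_n$ lies in the fundamental anti-chain based on a digraph with split $H$.
Let $F$ be a model of $H$ in $N_n$ and let $M$ be a perfect matching of $N_n-V(F)$.
If an edge $e\notin M_n$ lies neither in $F$ nor in $M$, then $H\mm N_n-e$.
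This contradicts the minimality of $D_n$, since $N_n-e$ is the split of $D_n$ with an arc deleted.
So $F\cup M$ contains the 2-factor $N_n-M_n$.
No edge of $M$ lies on a cycle of $F\cup M$, and hence $F$ contains $2n$ disjoint cycles.
Lemma~\ref{lem:model} now gives $2n\leq|E(H)|$, which holds for only finitely many $n$.

For the second item, let $D_n,D_m\in\mathcal F$ and suppose that a butterfly minor of $D_m$ lies in the fundamental anti-chain based on $D_n$.
Its split $H$ satisfies $N_n\mm H\mm N_m$, and thus $n=m$.
\end{proof}

\section{Braces on surfaces}\label{sec:surfaces}
We embed $W_{r,m}$ in the projective plane by attaching a disc to the boundary of the M\"obius band.
The point of the twist is that the genus now depends on every edge leaving a bead.

\begin{lemma}\label{lem:facewidth}
Let $r\geq4$ be even and let $m\geq r$.
Then $W_{r,m}$ has face-width $r$.
If $X$ is a bead and $e\in\partial(X)$, then $W_{r,m}-e$ has face-width at most $r-1$.
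\end{lemma}
\begin{proof}
A vertical segment directly before or after the strip of $X$ meets each rail once and meets the graph nowhere else.
One of these two segments crosses $e$.
Closing it up through the attached disc gives a non-contractible curve that meets $W_{r,m}$ in $r$ points, one of which is an interior point of $e$.
This proves both upper bounds.

For $1\leq i\leq r/2$, the rails $i$ and $r+1-i$ form a cycle $C_i$.
These cycles are disjoint and bound nested closed discs $\Delta_1\subseteq\dots\subseteq\Delta_{r/2}$, each containing the attached disc.
Let $\gamma$ be a non-contractible, simple, closed curve.
It is not contained in $\Delta_{r/2}$.
So if $\gamma$ meets the interior of $\Delta_1$, then it meets each $C_i$ twice, which gives $r$ points.

Otherwise $\gamma$ lies in the M\"obius band bounded by $C_1$.
Each round contains a path from rail $1$ to rail $r$ that meets $C_1$ only in its ends.
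Cutting the band along such a path leaves a disc, so $\gamma$ meets the path.
These $m\geq r$ paths are disjoint, and again $\gamma$ meets the graph in at least $r$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Let $r=2g+2$ and choose $m\geq r$ such that $m>2|E(H)|$ for all $H\in\mathcal O$.
By Lemmas~\ref{lem:brace} and~\ref{lem:facewidth} and Proposition~\ref{prop:fhrr}, the graph $W=W_{r,m}$ is a cubic brace of orientable genus $g+1$.

Suppose that some $H\in\mathcal O$ has a model $F$ in $W$.
There are more than $2|E(H)|$ beads, so some bead $X$ contains no special vertex of $F$.
By Lemma~\ref{lem:lock}, $F$ misses an edge $e\in\partial(X)$.
Thus $H$ is a minor of $W-e$.
This graph is connected and has face-width at most $2g+1$.
Since $g\geq1$, Proposition~\ref{prop:fhrr} shows that its orientable genus is at most $g$.
The same then holds for $H$, a contradiction.
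\end{proof}

\section{Treewidth and extendability}\label{sec:treewidth}
We now turn to Theorem~\ref{thm:threshold}.
We first build an anti-chain of treewidth at most $2k+1$ from the smaller lock obtained from $K_{3,3}$.
Afterwards we show that extendability rules out any such obstacle between separations of order $2k$.

Let $T$ be a tree of maximum degree at most three.
To form the graph $K(T)$, take three disjoint copies of $T$ and write $t^1,t^2,t^3$ for the copies of a node $t$.
For each node $t$, add $3-\deg_T(t)$ \emph{centres} adjacent to $t^1,t^2,t^3$.
We say that these centres and the three copies of $t$ lie \emph{over} $t$.
The graph $K(T)$ is cubic and bipartite.
Let $G_k(T)$ be obtained from $K(T)$ by adding $k-1$ black and $k-1$ white \emph{apex vertices}, each adjacent to all vertices of the opposite colour.

\begin{lemma}\label{lem:KT}
The graph $K(T)$ is 3-connected.
The graph $G_k(T)$ is $k$-extendable and has treewidth at most $2k+1$.
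\end{lemma}
\begin{proof}
Let $Z$ be a set of at most two vertices of $K(T)$.
Some copy of $T$ avoids $Z$, and every centre has a neighbour in this copy.
Each copy of $T$, together with the centres, forms a tree whose leaves are the centres and whose other vertices have degree three.
So from any vertex $t^i\notin Z$ there are three paths to centres that are disjoint apart from $t^i$, and one of them avoids $Z$.
Hence $K(T)-Z$ is connected.

For each node $t$, take the bag $\{t^1,t^2,t^3\}$, and for each centre $z$ over $t$ attach the bag $\{t^1,t^2,t^3,z\}$ to it.
For each edge $st$ of $T$, join the bags of $s$ and $t$ by the sequence
\[\{s^1,s^2,s^3,t^1\},\quad\{s^2,s^3,t^1,t^2\},\quad\{s^3,t^1,t^2,t^3\}.\]
This is a tree-decomposition of $K(T)$ of width three.
Adding the apex vertices to all bags raises the width to $2k+1$.

Finally, $K(T)$ is 1-extendable.
In $G_k(T)$, a non-empty subset of a colour class of $K(T)$ gains $k-1$ neighbours, and an apex vertex is adjacent to a whole colour class.
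Thus $G_k(T)$ is $k$-extendable by Proposition~\ref{prop:plummer}.
\end{proof}

\begin{theorem}\label{thm:extendableantichain}
For every $k\geq1$ there is an infinite anti-chain of $k$-extendable, bipartite graphs of treewidth at most $2k+1$.
\end{theorem}
\begin{proof}
Call a graph \emph{heavy} if it is connected and has pathwidth at least four.
If a minor of a graph has $q$ disjoint heavy subgraphs, then so does the graph itself.
Fix a tree $R$ of maximum degree three with $2k+1$ disjoint heavy subtrees, and fix a leaf of $R$.
Let $T_n$ consist of two copies of $R$ and a path with $n$ \emph{inner nodes} that joins the two copies of this leaf.

For $0\leq j\leq n$, let $L_j$ be the subgraph of $K(T_n)$ induced by the vertices over one copy of $R$ and over the $j$ inner nodes closest to it.
Up to isomorphism, $L_j$ depends only on $j$.
The bags from Lemma~\ref{lem:KT} show that $L_j-V(L_0)$ has pathwidth at most three.
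Hence every heavy subgraph of $L_j$ meets $L_0$.
There is thus a largest number $\tau$ such that some $L_j$, say $L_{j_0}$, has $\tau$ disjoint heavy subgraphs.
By the choice of $R$ we have $\tau>2k$.

Let $n\geq2j_0$ and $H=G_k(T_n)$.
Then $H$ contains two disjoint copies of $L_{j_0}$, and so it has $2\tau$ disjoint heavy subgraphs.

\begin{claim}\label{claim:heavy}
For every set $Z$ of at most $2k$ vertices of $H$, some component of $H-Z$ has more than $\tau$ disjoint heavy subgraphs.
\end{claim}
\noindent\emph{Proof of Claim~\ref{claim:heavy}:}
If $Z$ contains all $2k-2$ apex vertices, then $H-Z$ is connected, as $K(T_n)$ is 3-connected.
Otherwise $H-Z$ contains an apex vertex, whose component contains all remaining vertices of the opposite colour.
All other components are then single vertices.
In both cases, the heavy subgraphs that avoid $Z$ lie in one component, and at least $2\tau-2k>\tau$ of our disjoint heavy subgraphs avoid $Z$.
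\hfill$\blacksquare$

\medskip
Now let $m>2|E(H)|+(2k-2)|V(H)|$ and suppose that $H$ has a model $F$ in $G=G_k(T_m)$.
Let $M$ be a perfect matching of $G-V(F)$.
By Lemma~\ref{lem:model}, $F$ has at most $2|E(H)|$ special vertices, and each apex vertex of $G$ is incident with at most $|V(H)|$ edges of $F\cup M$.
So there is an inner node $t$ of $T_m$ such that the set $X$ of vertices over $t$ contains no special vertex and is joined to no apex vertex by an edge of $F\cup M$.

After we delete the edges between $X$ and the apex vertices, $F$ is still conformal and $X$ is a lock.
By Lemma~\ref{lem:lock}, there is an edge of $T_m$ at $t$ such that $F$ contains at most two of its three copies.
Let $Z'$ consist of the apex vertices of $G$ and one end of each of these at most two edges.
Then $|Z'|\leq2k$, and each component of $F-Z'$ lies in a copy of some $L_j$.

Consider branch sets witnessing that $H$ is a minor of $F$, and let $Z$ be the set of vertices of $H$ whose branch sets meet $Z'$.
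Then $|Z|\leq2k$ and each component of $H-Z$ is a minor of some $L_j$.
By Claim~\ref{claim:heavy}, this contradicts the choice of $\tau$.

We have shown that $G_k(T_n)\not\mm G_k(T_m)$ whenever $n\geq2j_0$ and $m$ is large enough in terms of $n$.
A sufficiently fast growing sequence of indices therefore gives an anti-chain, and Lemma~\ref{lem:KT} completes the proof.
\end{proof}

We move on to the positive direction.
Call a set of vertices \emph{mixed} if it contains both colours, and call a separation \emph{mixed} if both of its strict sides are.
For small mixed separations, extendability determines the surplus of each side.

\begin{lemma}\label{lem:surplus}
Let $G$ be a $k$-extendable, bipartite graph and let $(A,B)$ be a mixed separation of order at most $2k$.
Then its order is $2k$, and
\[|A^\wh|=|(A\setminus B)^\bl|+k\qquad\text{and}\qquad|A^\bl|=|(A\setminus B)^\wh|+k.\]
\end{lemma}
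\begin{proof}
The set $(A\setminus B)^\bl$ is non-empty.
Its neighbours lie in $A^\wh$, which misses a white vertex of $B\setminus A$.
So Proposition~\ref{prop:plummer} gives $|A^\wh|\geq|(A\setminus B)^\bl|+k$.
Symmetrically, $|A^\bl|\geq|(A\setminus B)^\wh|+k$.
The sum of these inequalities is $|A\cap B|\geq2k$, so both hold with equality.
\end{proof}

Let $S$ and $S'$ be subsets of $R\subseteq V(G)$, both of size $2k$.
A \emph{conformal linkage} from $S$ to $S'$ in $R$ is a set of $2k$ disjoint, possibly trivial, $S$-$S'$-paths whose union is a conformal subgraph of $G[R]$.

\begin{lemma}\label{lem:linkage}
Let $G$ be a $k$-extendable, bipartite graph.
Let $(A,B)$ and $(A',B')$ be mixed separations of order $2k$ with $A\subseteq A'$ and $B'\subseteq B$.
Then there is a conformal linkage from $S=A\cap B$ to $S'=A'\cap B'$ in $A'\cap B$.
\end{lemma}
\begin{proof}
Put $P=S\setminus S'$, $Q=S'\setminus S$, and $I=(A'\cap B)\setminus(S\cup S')$.
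We have the partitions
\[A'\setminus A=I\cup Q\qquad\text{and}\qquad A'\setminus B'=(A\setminus B)\cup P\cup I.\]
Let $U_1=I\cup P^\bl\cup Q^\wh$ and $U_2=I\cup P^\wh\cup Q^\bl$.

\begin{claim}\label{claim:hall}
Both $G[U_1]$ and $G[U_2]$ have a perfect matching.
\end{claim}
\noindent\emph{Proof of Claim~\ref{claim:hall}:}
By the symmetry between the colours, it suffices to consider $U_1$.
Applying Lemma~\ref{lem:surplus} to both separations gives
\[|U_1^\wh|=|(A')^\wh|-|A^\wh|=|(A'\setminus B')^\bl|-|(A\setminus B)^\bl|=|U_1^\bl|.\]
To check Hall's condition, let $X\subseteq U_1^\bl$ and put $X'=X\cup(A\setminus B)^\bl$.
This is a non-empty subset of $A'\setminus B'$, so its neighbourhood lies in $A'$ and misses a white vertex of $B'\setminus A'$.
Proposition~\ref{prop:plummer} and Lemma~\ref{lem:surplus} yield
\[|N(X')|\geq|X|+|(A\setminus B)^\bl|+k=|X|+|A^\wh|.\]
So $X'$ has at least $|X|$ neighbours in $(A'\setminus A)^\wh=U_1^\wh$.
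All of them are neighbours of $X$, since $A\setminus B$ has no neighbours outside $A$.
\hfill$\blacksquare$

\medskip
Let $M_1$ and $M_2$ be such perfect matchings.
Each vertex of $I$ is covered by both, and each vertex of $P\cup Q$ by exactly one.
Hence each vertex of $P\cup Q$ is an end of a path component of $M_1\cup M_2$, which alternates between the two matchings and has its other end in $P\cup Q$.

Suppose that such a path has both ends in $P$.
If the ends have the same colour, then they are covered by the same matching, so the path has odd length.
If they have different colours, then they are covered by different matchings, so the path has even length.
Both are impossible in a bipartite graph.
The same applies to $Q$, and thus these paths link $P$ to $Q$.
Together with the trivial paths in $S\cap S'$, they form $2k$ disjoint $S$-$S'$-paths.
The remaining vertices of $A'\cap B$ lie in $I$ and are matched to each other by $M_1$.
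\end{proof}

To apply this lemma along a tree-decomposition, we first make all of its separations mixed.

\begin{lemma}\label{lem:normalform}
Let $G$ be a bipartite graph with a perfect matching and a tree-decomposition of width at most $w$ and adhesion at most $2k$.
Put $h=\max\{2w+2,6k\}$.
Then $G$ has a rooted tree-decomposition of adhesion at most $2k$ in which all bags have size at most $h$, all nodes have at most $2^{h+1}$ children, and all edges induce mixed separations.
\end{lemma}
\begin{proof}
If $|V(G)|\leq6k$, a single bag suffices, so assume otherwise.
Let $(T,\beta)$ be the given decomposition and let $(A,B)$ be induced by an edge of $T$.
If $A\setminus B$ is not mixed, then all of its neighbours lie in $A\cap B$.
As $G$ has a perfect matching, this implies $|A\setminus B|\leq2k$.
Hence at least one strict side is mixed.
Call the edge \emph{poor} if only one is, and direct it towards that side.

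No node has two outgoing poor edges, since the mixed strict side of one would lie in the non-mixed strict side of the other.
So each maximal subtree consisting of poor edges has a node $x$ towards which all its edges point.
A vertex that lies in a bag of this subtree but not in $\beta(x)$ belongs to the non-mixed strict side of an edge at $x$.
All of its neighbours therefore lie in $\beta(x)$, and the perfect matching shows that there are at most $|\beta(x)|$ such vertices.
Contracting all poor edges and merging their bags thus gives a decomposition with bags of size at most $2w+2$, in which all edges induce mixed separations of order at most $2k$.

Root this decomposition.
While some node $x$ has three children $y_1,y_2,y_3$ with the same adhesion set $S$, add a new child of $x$ with bag $S$ and make $y_1,y_2$ its children instead.
The new edge induces a mixed separation, as one strict side contains the strict side below $y_1$ and the other contains the strict side below $y_3$.
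No other separation changes.
Each step reduces the number of children of $x$ and creates a node with only two children, so the process ends.
Afterwards each node has at most two children for each subset of its bag.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wqo}]
Consider an infinite sequence of graphs from the class.
For each graph $G$ in it, fix a decomposition $(T,\beta)$ as in Lemma~\ref{lem:normalform} and order the children of every node.
For a non-root node $x$, let $A_x$ be the union of the bags of the descendants of $x$, let $B_x$ be the union of all other bags, and let $S_x=A_x\cap B_x$.
By Lemma~\ref{lem:surplus} we have $|S_x|=2k$.

We enumerate each $S_x$ as $(s_x^1,\dots,s_x^{2k})$, working downwards from the root.
For the children of the root, the enumeration is arbitrary.
If $y$ is a child of a non-root node $x$, Lemma~\ref{lem:linkage} provides a conformal linkage between $S_x$ and $S_y$ in $A_x\cap B_y$.
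We enumerate $S_y$ such that this linkage joins $s_x^j$ to $s_y^j$ for every $j$.

\begin{claim}\label{claim:compose}
If $y$ is a descendant of a non-root node $x$, then there is a conformal linkage in $A_x\cap B_y$ that joins $s_x^j$ to $s_y^j$ for every $j$.
\end{claim}
\noindent\emph{Proof of Claim~\ref{claim:compose}:}
For $y=x$, take trivial paths.
Otherwise let $p$ be the parent of $y$.
The sets $A_x\cap B_p$ and $A_p\cap B_y$ have union $A_x\cap B_y$ and intersection $S_p$.
By induction, both contain a conformal linkage respecting the enumerations.
Each vertex of $S_p$ is an end of one path in each linkage.
So the paths can be concatenated, and the two matchings of the remaining vertices are disjoint.
\hfill$\blacksquare$

\medskip
Label each node $x$ with the isomorphism type of the following data: the coloured graph $G[\beta(x)]$, whether $x$ is the root, the tuple $S_x$ if it is not, and the list of the tuples $S_y$ for the children $y$ of $x$.
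There are only finitely many labels.
Proposition~\ref{prop:kruskal} yields a graph $G$ and a later graph $G'$, with decompositions $(T,\beta)$ and $(T',\beta')$, and a map $\varphi\colon V(T)\to V(T')$.
As $\varphi$ preserves labels, it maps the root to the root.
Moreover, for each node $x$ there is a colour-preserving isomorphism $f_x$ from $G[\beta(x)]$ to $G'[\beta'(\varphi(x))]$ that respects the tuples in the label.
We show that $G\mm G'$.

Let $y$ be the $i$th child of a node $x$ of $T$, and let $y'$ be the $i$th child of $\varphi(x)$.
Then $\varphi(y)$ is a descendant of $y'$, and we put $R_y=A_{y'}\cap B_{\varphi(y)}\subseteq V(G')$.
By Claim~\ref{claim:compose}, $R_y$ contains a conformal linkage whose $j$th path $P_y^j$ joins
\[s_{y'}^j=f_x(s_y^j)\qquad\text{to}\qquad s_{\varphi(y)}^j=f_y(s_y^j).\]
Both ends have the colour of $s_y^j$, so $P_y^j$ has even length.

Subdivide each edge of $T$ once.
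Give each old node $x$ the bag $\beta'(\varphi(x))$, and give the new node above $y$ the bag $R_y$.
This is a tree-decomposition of $G'$ with adhesion sets $S_{y'}$ and $S_{\varphi(y)}$.
Indeed, $x$ and $\varphi(x)$ have the same number of children, so it arises from $(T',\beta')$ by merging, for each $y$, the descendants of $y'$ that are not descendants of $\varphi(y)$.
If there are no such nodes, we insert a node with the bag $R_y=S_{y'}$ instead.
In particular, $V(G')$ is obtained from disjoint copies of these bags by identifying adjacent ones along their adhesion sets, and in no other way.

For $v\in V(G)$, let $T_v$ be the union of the vertices $f_x(v)$ with $v\in\beta(x)$ and the paths $P_y^j$ with $s_y^j=v$.
The identifications above only merge an end of such a path with the corresponding vertex $f_x(v)$ or $f_y(v)$.
Hence the graphs $T_v$ are pairwise disjoint.
Each $T_v$ is a tree, obtained from the subtree of $T$ whose bags contain $v$ by replacing every edge with a path of even length, possibly zero.

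Let $F$ consist of all trees $T_v$ and, for each edge $uv$ of $G$, one edge $f_x(u)f_x(v)$ with $u,v\in\beta(x)$.
The vertices of $G'$ outside $F$ are those left over by the linkages in the sets $R_y$.
Each of them lies in only one $R_y$, so $G'-V(F)$ has a perfect matching.
The internal vertices of the paths $P_y^j$ have degree two in $F$.
Bicontracting the first, third, and so on, of the internal vertices of each path shrinks every $T_v$ to a single vertex and turns $F$ into a copy of $G$.
Thus $G\mm G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For $t\geq2k+1$, apply Theorem~\ref{thm:extendableantichain}.
A graph of treewidth at most $2k$ has a tree-decomposition of width at most $2k$ in which no bag is contained in an adjacent one.
Its adhesion is at most $2k$, so Theorem~\ref{thm:wqo} settles the case $t\leq2k$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
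We have seen that matching minors do not well-quasi-order the planar, cubic braces, and that among $k$-extendable, bipartite graphs the first infinite anti-chains appear at treewidth exactly $2k+1$.
We end with some consequences for closed classes and two open questions.

\paragraph{Classes closed under matching minors.}
For each subset of the anti-chain in Theorem~\ref{thm:main}, consider the class of all matching minors of its members.
Different subsets give different classes.
Hence there are continuum many matching-minor-closed classes of planar, bipartite graphs of bounded pathwidth.
Membership is undecidable for all but countably many of them, whereas every minor-closed class can be recognised in polynomial time.

A well-quasi-ordered, closed class of bipartite graphs must omit some necklace.
As necklaces are planar, such a class has bounded perfect matching width by~\cite{GKW24}.
The necklaces and their matching minors show that even bounded pathwidth is not sufficient.

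\begin{question}
Which matching-minor-closed classes of bipartite graphs are well-quasi-ordered?
\end{question}

\paragraph{Non-orientable surfaces.}
The proof of Theorem~\ref{thm:surfaces} uses that one additional rail can raise the orientable genus of a projective planar graph.
As all graphs $W_{r,m}$ embed in every non-orientable surface, they say nothing about these surfaces.

\begin{question}
Are there only finitely many minimal braces that do not embed in the projective plane?
\end{question}

\end{document}
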